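\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\def\O{\mathcal{O}}
\def\phi{\varphi}

\begin{document}

\title[An elementary proof of the Neumann restriction bound]{An elementary proof of the $L^2$ restriction bound for Neumann data along hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the normalized Neumann data of Laplace and Schr\"odinger eigenfunctions along an interior hypersurface $H$ are bounded in $L^2(H)$. As in the work of Christianson, Hassell and Toth, a Rellich identity reduces the problem to an exterior mass estimate. We obtain the estimate that is needed from a one-dimensional inequality, applied to each eigenmode of $H$ in a collar of width $h^{2/3}$. The proof uses no microlocal analysis and no restriction bound for the Dirichlet data.
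\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be a smooth compact Riemannian manifold, possibly with boundary, and let $\Delta_g$ be its negative Laplacian. We study $L^2$-orthonormal eigenfunctions,
\[
-\Delta_g\phi_j=\lambda_j^2\phi_j,\qquad \lambda_j>0,
\]
subject to the Dirichlet or the Neumann condition when $\partial M\neq\emptyset$.

Throughout, $H$ is a smooth embedded hypersurface in the interior of $M$, compact and without boundary, with a smooth unit normal field $\nu$. This includes the separating hypersurfaces considered in \cite{CHT}. The results extend to compact pieces of arbitrary interior hypersurfaces, as explained at the end of Section~\ref{S:schr}.

Our purpose is to give an elementary proof of the main theorem of Christianson, Hassell and Toth \cite[Theorem 1]{CHT}.

\begin{theorem}\label{main}
With $M$, $H$ and $\phi_j$ as above,
\[
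\|\lambda_j^{-1}\partial_\nu\phi_j\|_{L^2(H)}=\O(1).
\]
\end{theorem}

The bound is sharp for every $M$ and $H$ \cite[Section 6]{CHT}. Its analogue for Dirichlet eigenfunctions on $\partial M$ is a direct consequence of Rellich's identity \cite{Re,HT}. The interior case is harder because the eigenfunction need not vanish on $H$, and its restriction can have norm as large as $\lambda_j^{1/4}$ \cite{BGT}.

The same argument applies to Schr\"odinger operators and to quasimodes.

\begin{theorem}\label{main2}
Let $P(h)=-h^2\Delta_g+V$ with $V\in C^\infty(M;\R)$, and let $E_0>0$. There are constants $C,h_0>0$ such that
\[
\|h\partial_\nu u\|_{L^2(H)}\le C\big(\|u\|_{L^2(M)}+h^{-1}\|(P(h)-E)u\|_{L^2(M)}\big)
\]
for all $0<h\le h_0$, $E\in[-E_0,E_0]$ and $u\in C^\infty(M)$. In particular, $L^2$-normalized eigenfunctions $\phi_h$ of $P(h)$ with bounded eigenvalues $E(h)$ satisfy $\|h\partial_\nu\phi_h\|_{L^2(H)}=\O(1)$ as $h\to0$.
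\end{theorem}

This contains \cite[Theorem 2]{CHT}, where it is also assumed that $E(h)=E+\O(h)$ for a regular energy $E$ and that $V<E$ on $H$. We prove Theorem~\ref{main} in Sections~\ref{S:fermi}--\ref{S:neumann}, and estimate the additional terms needed for Theorem~\ref{main2} in Section~\ref{S:schr}.

Our contribution is the proof, not the statements. As noted in \cite{CHT}, Theorem~\ref{main} can be deduced from Tataru's microlocal trace estimates for the wave equation \cite{Ta}. The proof in \cite{CHT} combines a Rellich identity with a second microlocal calculus, a parametrix for a smoothed spectral projector, and the restriction theorem of Burq, G\'erard and Tzvetkov \cite{BGT}. Tacy \cite{Tacy} used Fourier integral operators and small-scale pseudodifferential cutoffs to treat localized quasimodes of general operators with real symbol. On surfaces there are further proofs through the oscillatory kernel of the smoothed projector \cite{Wu,Wu2}. Closest in spirit to the present note is the work of Barnett, Hassell and Tacy \cite{BHT} on a related problem, the boundary values of Neumann eigenfunctions. They avoid microlocal analysis by means of energy estimates and the Helffer--Sj\"ostrand formula, and they prove an exterior mass estimate using spectral cutoffs of the boundary Laplacian at scale $h^{2/3}$.

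Here is the idea of the proof. Write $h=\lambda_j^{-1}$, $u=\phi_j$ and $u^H=u|_H$, and let $A=-h^2\Delta_H-1$, where $\Delta_H$ is the induced Laplacian on $H$. Rellich's identity gives
\begin{equation}\label{rellich}
\|h\partial_\nu u\|_{L^2(H)}^2=\langle Au^H,u^H\rangle_{L^2(H)}+\O(1).
\end{equation}
For an upper bound, only the eigenvalues $\mu>0$ of $A$ matter. They correspond to frequencies exterior to the coball bundle of $H$. If we freeze the metric at $H$, the coefficient $y(t)$ of such a mode at signed distance $t$ from $H$ solves $h^2y''-\mu y=0$ up to an error. The errors have total $L^2$ norm $\O(\ell)$ in a collar of width $\ell\ge h$. Since the equation is not oscillatory, one integration against its cut-off Green's function estimates $\mu|y(0)|^2$, and summing over the modes gives
\[
\langle Au^H,u^H\rangle_{L^2(H)}\le C\Big(\frac{\ell^3}{h^2}+\frac{h^2}{\ell^3}\Big).
\]
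We then take $\ell=h^{2/3}$.

The reduction to exterior mass through \eqref{rellich} is taken from \cite{CHT}. The width $h^{2/3}$ is the familiar Airy scale, which also appears in \cite{CHT,BHT}. Toth and Zelditch \cite{TZ} used the frozen equation to show that the semiclassical wavefront set of $u^H$ lies in the coball bundle. The point here is that a weighted $\O(1)$ bound on the exterior mass is enough, and that this bound requires neither commutator estimates nor a separate treatment of glancing frequencies. We neither use nor reprove the $\O(h^\infty)$ exterior estimate of \cite[Proposition 3.1]{CHT}. The only outside facts we need are the interior elliptic estimate \eqref{elliptic} and the existence of an orthonormal eigenbasis for a Laplace or Schr\"odinger operator on a closed manifold.

\section{Freezing the metric at a hypersurface}\label{S:fermi}

\subsection{Fermi normal coordinates}
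Fix $0<\epsilon\le1$ so small that $(x',t)\mapsto\exp_{x'}(t\nu_{x'})$ embeds $H\times(-2\epsilon,2\epsilon)$ in the interior of $M$, and put $H(\ell)=\{|t|<\ell\}$. In these coordinates $g=dt^2+g_t$, where $g_t$ is a smooth family of metrics on $H$, and
\begin{equation}\label{fermi}
\Delta_g=\partial_t^2+b\,\partial_t+\Delta_t .
\end{equation}
Here $b$ is a smooth function and $\Delta_t$ is the Laplacian of $g_t$, so that $\Delta_0=\Delta_H$. On $H(\epsilon)$ the Riemannian measure is comparable to $d\sigma\,dt$, where $d\sigma$ is the induced measure on $H$.

The standard interior elliptic estimate states that, for $u\in C^\infty(M)$ and $0<h\le1$,
\begin{equation}\label{elliptic}
\sum_{i=0}^2\|h^i\nabla^i u\|_{L^2(H(\epsilon))}\le C\big(\|h^2\Delta_gu\|_{L^2(M)}+\|u\|_{L^2(M)}\big).
\end{equation}
Indeed, in finitely many coordinate balls, the term $i=2$ is bounded by \cite[Theorem 9.11]{GT} multiplied by $h^2$, and the term $i=1$ by interpolation \cite[Theorem 7.28]{GT}.

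\subsection{The frozen equation}
To prove Theorem~\ref{main} we may discard finitely many eigenfunctions, and we may treat real and imaginary parts separately. Until the end of Section~\ref{S:neumann} we therefore assume that $u$ is real and
\[
(h^2\Delta_g+1)u=0,\qquad \|u\|_{L^2(M)}\le1,\qquad 0<h\le h_0:=\epsilon^{3/2}.
\]
All constants are independent of $u$, $h$ and $\ell$. By \eqref{elliptic},
\begin{equation}\label{apriori}
\sum_{i=0}^2\|h^i\nabla^i u\|_{L^2(H(\epsilon))}\le C.
\end{equation}

Let $A=-h^2\Delta_H-1$ act in the variable $x'$. By \eqref{fermi},
\begin{equation}\label{frozen}
h^2\partial_t^2u-Au=F,\qquad F:=h^2(\Delta_H-\Delta_t)u-h^2b\,\partial_tu .
\end{equation}
The operator $\Delta_H-\Delta_t$ has order at most two, and its coefficients are $\O(|t|)$. Hence \eqref{apriori} gives
\begin{equation}\label{error}
\|F\|_{L^2(H(\ell))}\le C(\ell+h)\le 2C\ell,\qquad h\le\ell\le\epsilon .
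\end{equation}

\section{Estimating the exterior mass}\label{S:mass}

\subsection{An estimate on an interval}

\begin{lemma}\label{ode}
Let $h,\ell,\mu>0$ and $y\in C^2([-\ell,\ell])$. Then
\[
\mu|y(0)|^2\le\frac{\ell}{h^2}\int_{-\ell}^{\ell}|h^2y''-\mu y|^2\,dt+\frac{64h^2}{\ell^3}\int_{-\ell}^{\ell}|y|^2\,dt .
\]
\end{lemma}

\begin{proof}
The substitution $t=\ell s$, $k=\ell\sqrt{\mu}/h$ reduces the claim to the case $h=\ell=1$, $\mu=k^2$. Put
\[
\psi(s)=(1-s^2)^2e^{-k|s|},\qquad |s|\le 1 .
\]
Both $\psi$ and $\psi'$ vanish at $\pm1$, and $\psi'$ jumps by $-2k$ at $0$. Integrating by parts twice on each side of $0$, we get
\[
2k\,y(0)=\int_{-1}^1(\psi''-k^2\psi)\,y\,ds-\int_{-1}^1\psi\,(y''-k^2y)\,ds,
\]
where $\psi''$ is the classical derivative on $s\ne0$. Now $0\le\psi\le1$, and
\[
|\psi''-k^2\psi|=\big|12s^2-4+8k|s|(1-s^2)\big|\,e^{-k|s|}\le8(1+k|s|)e^{-k|s|}\le8 .
\]
By the Cauchy--Schwarz inequality,
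\[
4k^2|y(0)|^2\le\Big(\int_{-1}^1\big(|y''-k^2y|+8|y|\big)\,ds\Big)^2
\le4\int_{-1}^1\big(|y''-k^2y|^2+64|y|^2\big)\,ds.\qedhere
\]
\end{proof}

\subsection{The estimate on $H$}
Let $\{e_m\}$ be an orthonormal basis of $L^2(H)$ consisting of real eigenfunctions of $A$, with $Ae_m=\mu_me_m$. Set
\[
u_m(t)=\int_Hu(x',t)e_m(x')\,d\sigma,\qquad F_m(t)=\int_HF(x',t)e_m(x')\,d\sigma .
\]

\begin{proposition}\label{mass}
We have $\displaystyle\sum_{\mu_m>0}\mu_m|u_m(0)|^2=\O(1)$.
\end{proposition}

\begin{proof}
Since $A$ is symmetric and independent of $t$, equation \eqref{frozen} gives $h^2u_m''-\mu_mu_m=F_m$. Apply Lemma~\ref{ode} to each $u_m$ with $\mu_m>0$, and sum using Bessel's inequality. For $h\le\ell\le\epsilon$ we obtain, by \eqref{error},
\begin{align*}
\sum_{\mu_m>0}\mu_m|u_m(0)|^2
&\le C\Big(\frac{\ell}{h^2}\|F\|_{L^2(H(\ell))}^2+\frac{h^2}{\ell^3}\|u\|_{L^2(H(\ell))}^2\Big)\\
&\le C'\Big(\frac{\ell^3}{h^2}+\frac{h^2}{\ell^3}\Big).
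\end{align*}
Take $\ell=h^{2/3}$, which lies in $[h,\epsilon]$ because $h\le\epsilon^{3/2}\le 1$.
\end{proof}

\section{The Neumann estimate: proof of Theorem \ref{main}}\label{S:neumann}

It remains to verify the classical identity \eqref{rellich}. Fix a real $\chi\in C_0^\infty((-\epsilon,\epsilon))$ with $\chi(0)=1$, and define
\[
X=\chi(t)\partial_t,\qquad q=|h\nabla u|^2-u^2,\qquad Y=2h^2(Xu)\nabla u-qX .
\]
In $\Div Y$ the two Hessian terms $\pm2h^2\nabla^2u(X,\nabla u)$ cancel, leaving
\begin{equation}\label{div}
\Div Y=2(Xu)(h^2\Delta_gu+u)+2h^2g(\nabla_{\nabla u}X,\nabla u)-q\Div X .
\end{equation}
The first term vanishes, and the other two are $\O(1)$ in $L^1(H(\epsilon))$ by \eqref{apriori}. Moreover $Y=0$ near $t=-\epsilon$, while on $H$
\[
g(Y,\nu)=|h\partial_\nu u|^2-\big(|h\nabla_Hu^H|^2-|u^H|^2\big).
\]
The integral over $H$ of the expression in parentheses is $\langle Au^H,u^H\rangle_{L^2(H)}$. The divergence theorem on $\{-\epsilon<t<0\}$ therefore gives \eqref{rellich}.

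Expanding $u^H$ in the basis $\{e_m\}$ and using Proposition~\ref{mass}, we conclude that
\[
\|h\partial_\nu u\|_{L^2(H)}^2=\sum_m\mu_m|u_m(0)|^2+\O(1)\le\sum_{\mu_m>0}\mu_m|u_m(0)|^2+\O(1)=\O(1).
\]
This is Theorem~\ref{main}. \qed

\section{Schr\"odinger operators: proof of Theorem \ref{main2}}\label{S:schr}

Put $W=V-E$ and $f=(P(h)-E)u$, so that $h^2\Delta_gu=Wu-f$. The function $W$ is real, and it is bounded in $C^1(M)$ uniformly for $|E|\le E_0$. After taking real and imaginary parts and normalizing, we may assume that $u$ is real and
\[
\|u\|_{L^2(M)}\le1,\qquad\|f\|_{L^2(M)}\le h,\qquad 0<h\le h_0=\epsilon^{3/2}.
\]
Then \eqref{elliptic} again gives \eqref{apriori}.

\subsection{The exterior mass}
Let $W_0(x')=W(x',0)$, and now take $A=-h^2\Delta_H+W_0$. This operator is independent of $t$ and has a real orthonormal eigenbasis in $L^2(H)$. We define $e_m$, $\mu_m$ and $u_m$ accordingly. By \eqref{fermi}, $h^2\partial_t^2u-Au=F$ with
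\[
F=h^2(\Delta_H-\Delta_t)u-h^2b\,\partial_tu+(W-W_0)u-f .
\]
Since $|W-W_0|\le C|t|$, the two new terms are $\O(\ell)$ and $\O(h)$ in $L^2(H(\ell))$, so \eqref{error} still holds. The proof of Proposition~\ref{mass} now applies unchanged, and gives
\begin{equation}\label{massV}
\langle Au^H,u^H\rangle_{L^2(H)}\le\sum_{\mu_m>0}\mu_m|u_m(0)|^2\le C .
\end{equation}

\subsection{The Rellich identity}
Define $X$ and $Y$ as in Section~\ref{S:neumann}, but with $q=|h\nabla u|^2+Wu^2$. Then \eqref{div} becomes
\[
\Div Y=-2f\,Xu-(XW)u^2+2h^2g(\nabla_{\nabla u}X,\nabla u)-q\Div X .
\]
Writing $f\,Xu=(h^{-1}f)(hXu)$, we see from \eqref{apriori} that every term is $\O(1)$ in $L^1(H(\epsilon))$. On $H$,
\[
g(Y,\nu)=|h\partial_\nu u|^2-\big(|h\nabla_Hu^H|^2+W_0|u^H|^2\big),
\]
so the divergence theorem gives \eqref{rellich} with the present $A$. Together with \eqref{massV}, this yields $\|h\partial_\nu u\|_{L^2(H)}\le C$, which proves Theorem~\ref{main2}. \qed

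\begin{remark}
Both theorems hold with $L^2(H)$ replaced by $L^2(K)$, where $K$ is a compact subset of any smooth embedded hypersurface $S$ in the interior of $M$. To see this, take a chart near $p\in K$ in which $S$ is a hyperplane. In this chart, choose a small smooth convex body whose boundary contains a neighbourhood of $p$ in $S$. That boundary is an admissible hypersurface $H$, and finitely many such neighbourhoods cover $K$.
\end{remark}

\end{document}
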